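\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[Partial regularity for the fractional $p(\cdot)$-Laplacian]
{Partial $C^s$ regularity and singular sets for the fractional $p(\cdot)$-Laplacian with an arbitrary continuous exponent}
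\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35R11, 35J60, 35B45, 46E35.}
\keywords{The fractional $p(\cdot)$-Laplacian; partial regularity; log-H\"older condition; singular sets; a-priori bounds; small solutions.}

\begin{abstract}
We prove that weak solutions of equations driven by the fractional $p(\cdot)$-Laplacian of order $s$ are of class $C^s$ outside a closed set of measure zero, for every continuous exponent. No log-H\"older or other rate of continuity is assumed. If $\omega$ is the modulus of continuity of the exponent, the singular set is empty when $\liminf_{r\to0}\omega(r)\log(1/r)$ is zero, and has dimension less than $N$ when it is finite. For every other modulus we construct a solution whose singular set has dimension $N$. Off the singular set, we find the optimal modulus of continuity of solutions. As an application, we obtain infinitely many solutions of sublinear problems that tend to zero locally in $C^s$.
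\end{abstract}

\maketitle

\section{Introduction}

Regularity theory for equations with a variable exponent usually begins with an assumption on the rate at which the exponent is continuous. We show that for the fractional $p(\cdot)$-Laplacian there is a precise regularity theory that needs no such rate. The model problem is
\begin{equation}\label{eq}
\begin{cases}
(-\Delta)^s_{p(\cdot)}u=f(x,u) & \text{in }\Omega,\\
u=0 & \text{in }\R^N\setminus\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain, $N\ge2$, $s\in(0,1)$, and
\[
(-\Delta)^s_{p(\cdot)}u(x)=2\,\mathrm{P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))}{|x-y|^{N+sp(x,y)}}\dd y .
\]
The exponent $p$ is a symmetric measurable function with $1<p^-:=\inf p\le\sup p=:p^+<\infty$. Its continuity along the diagonal is measured by
\[
\omega_p(r):=\sup\Big\{\sup_{B\times B}p-\inf_{B\times B}p:\ B\subset\Omega\text{ is a ball of radius at most }r\Big\}.
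\]

The spaces for \eqref{eq} were introduced by Kaufmann, Rossi and Vidal \cite{KRV}. Ho and Kim \cite{HK} refined the imbeddings of these spaces and began the regularity theory. Under a logarithmic condition on $p$, they proved that weak solutions are bounded and used this to find infinitely many small solutions. Chaker and Kim \cite{CK} and Ok \cite{Ok} then showed that solutions of the homogeneous equation are locally bounded when $p$ is continuous. They also obtained H\"older continuity, with some small exponent, under the log-H\"older condition
\begin{equation}\label{LH}
\limsup_{r\to0}\ \omega_p(r)\log\frac1r<\infty
\end{equation}
(with a further condition off the diagonal in \cite{CK}). These results parallel those of Fan and Zhao \cite{FZ} for the local $p(\cdot)$-Laplacian. In the local case \eqref{LH} can be relaxed \cite{ABD,SY}, but there are continuous exponents with a Lavrentiev gap and irregular minimizers \cite{Zh,BDS,BDS2}. Nonlocal examples of the gap are given in \cite{Ba}. For constant exponents, solutions of the homogeneous equation are now known to be $C^{1,\alpha}$ \cite{GJS,LOS}. For a general continuous exponent, we know of no regularity result beyond boundedness.

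Our first aim is to give such a result. Let $\Sigma$ be the set of points of $\Omega$ that have no neighborhood in which the solution $u$ is $C^s$. Assuming only that $\omega_p\le\omega$ with $\omega(0+)=0$, we prove in Theorem~\ref{main} that the relatively closed set $\Sigma$ has measure zero. More precisely, there is $\kappa>0$ such that, locally in $\Omega$,
\[
\big|\{\dist(\cdot,\Sigma)<r\}\big|\le Ce^{-\kappa/\omega(r^\kappa)},
\qquad
\osc_{B_r(x)}u\le Cr^s\big(r^\kappa+e^{-\kappa/\omega(r^\kappa)}\big)\quad\text{for }x\notin\Sigma .
\]
It follows that $\Sigma$ is empty if $\omega_p(r)\log(1/r)$ is small along a single sequence $r\to0$. This holds for a generic continuous exponent.

The mechanism is specific to $s<1$. If $u$ oscillates by $Mr^s$ on a ball of radius $r$, then the variable exponent acts there like a coefficient between $M^{-\omega(r)}$ and $M^{\omega(r)}$. Condition \eqref{LH} is what one needs in the worst case $M\approx r^{-s}$. At most points, however, finiteness of the energy makes $M$ bounded, and the coefficient is close to $1$. Solutions for a constant exponent are strictly better than $C^s$ \cite{BLS,GL}, so $M$ \emph{decreases} at the next scale and the argument can be repeated. For $s=1$ the role of $M$ is played by $|\nabla u|$, which does not decrease.

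We carry this out by blow-up, in the tradition of Giusti and Miranda \cite{GM}. Blow-up combined with a Liouville theorem was used for nonlocal equations by Serra \cite{Se}. Regularity above $C^s$ for equations of linear type with continuous coefficients was obtained by Nowak \cite{No}, among others. Partial regularity for nonlocal systems, based on excess functionals with tails, was developed by De Filippis, Mingione and Nowak \cite{DMN}.

Our second aim is to show that these conclusions are sharp. For \emph{every} modulus with $\omega(r)\log(1/r)\to\infty$, Theorem~\ref{sharp} gives an exponent with $\omega_p\le\omega$ and a solution with $\dim_H\Sigma=N$. Thus a modulus $\omega$ forces $\dim_H\Sigma<N$ if and only if
\[
\liminf_{r\to0}\ \omega(r)\log\frac1r<\infty .
\]
Under \eqref{LH} the dimension can be arbitrarily close to $N$. We also show that a solution need not be H\"older continuous at a singular point, and that the oscillation estimate at regular points is optimal up to the constants. In particular, the exponent $s$ cannot be raised. Fractal singular sets for local problems were constructed in \cite{FMM,BDS2}, and the idea of fitting the exponent to a function and a flux goes back to Zhikov \cite{Zh}. To reach dimension $N$, we use long jumps to connect the cells of a Cantor set in series, as in an electrical network.

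The paper is arranged as follows. Section~2 fixes the notation and recalls what we need about constant exponents. Partial regularity is proved in Section~3, and the examples are built in Section~4. In Section~5 we return to the problems of \cite{HK}. We show that Theorem~\ref{main} covers all their weak solutions, and that there is a sequence of small solutions tending to zero locally in $C^s$, for every continuous exponent. All H\"older estimates in this paper are interior ones.

\section{Weak solutions and results for constant exponents}

We write $B_r=B_r(0)$, we let $(u)_B$ be the mean of $u$ over $B$, and $\osc$ denotes the essential oscillation. Put $J_p(\xi)=|\xi|^{p-2}\xi$ and
\[
Du(x,y)=\frac{u(x)-u(y)}{|x-y|^s},\qquad \mathrm{d}\mu=\frac{\mathrm{d}x\dd y}{|x-y|^N},\qquad
\varrho(u;A)=\iint_{A\times A}|Du|^{p(x,y)}\dd\mu .
\]
A \emph{modulus} is a nondecreasing function $\omega:(0,1)\to(0,\infty)$ with $\omega(0+)=0$. The weak form of the equation $(-\Delta)^s_{p(\cdot)}u=g$ is
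\begin{equation}\label{weak}
\iint_{\R^N\times\R^N}J_{p(x,y)}(Du)\,D\varphi\dd\mu=\int_\Omega g\varphi\dd x .
\end{equation}
As in \cite{HK}, the space $W_0:=W_0^{s,p(\cdot,\cdot)}(\Omega)$ consists of the functions $u$ that vanish outside $\Omega$ and satisfy $\int_\Omega|u|^{p(x,x)}\dd x+\varrho(u;\R^N)<\infty$. A \emph{weak solution} of \eqref{eq} is a function $u\in W_0$ that satisfies \eqref{weak} with $g=f(x,u)$ for all $\varphi\in W_0$. The interior theory needs fewer test functions.

\begin{definition}\label{def}
Let $g\in L^\infty(\Omega)$. A measurable function $u:\R^N\to\R$ is a \emph{bounded local solution} of $(-\Delta)^s_{p(\cdot)}u=g$ in $\Omega$ if $\varrho(u;\Omega)<\infty$, if
\begin{equation}\label{Lambda}
\|u\|_{L^\infty(\Omega)}+\|g\|_{L^\infty(\Omega)}+\esssup_{x\in\Omega}\int_{\R^N}\frac{|u(y)|^{p(x,y)-1}}{(1+|y|)^{N+sp(x,y)}}\dd y\le\Lambda
\end{equation}
for some $\Lambda<\infty$, and if \eqref{weak} holds for all $\varphi=\psi_1u+\psi_2$ with $\psi_1,\psi_2\in C^1_c(\Omega)$. Its \emph{singular set} $\Sigma$ consists of the points of $\Omega$ that have no neighborhood in which $u$ agrees a.e.\ with a $C^s$ function.
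\end{definition}

Density of smooth functions is not assumed, so a Lavrentiev gap is allowed. The solutions considered in \cite{CK}, and in \cite{Ok} for the present operator, are bounded local solutions in every $\Omega'\Subset\Omega$, by the boundedness theorems of those papers.

We fix constants that depend only on $N,s,p^\pm$:
\[
t=\frac12\min\Big\{s,\frac N{p^+}\Big\},\qquad \sigma=\frac t{4N},\qquad
\gamma\in(s,1)\ \text{ with }\ \nu:=s-(\gamma-s)(p^++\sigma-1)>0 .
\]
Then $\gamma<sm/(m-1)$ for all $m\in[p^-,p^+]$. The next lemma lowers the order from $s$ to $t$, as in \cite{KRV,HK,Ok}.

\begin{lemma}\label{imb}
Let $B$ be a ball of radius $\rho$, let $\bar p\in[p^-,p^+]$, and suppose that $|p-\bar p|\le\sigma$ on $B\times B$. Then, for $v\in L^1(B)$ and $q=\bar p+\sigma$,
\[
\Big(\fint_B|v-(v)_B|^q\dd x\Big)^{1/q}\le C(N,s,p^\pm)\,\rho^s\big(1+\rho^{-N}\varrho(v;B)\big).
\]
Moreover, a sequence $\{v_n\}$ for which $\|v_n\|_{L^1(B)}+\varrho(v_n;B)$ is bounded is precompact in $L^{\bar p+2\sigma}(B)$. Here the exponent may depend on $n$, subject to the same bounds.
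\end{lemma}

\begin{proof}
The scaling $v\mapsto\rho^{-s}v(\rho\,\cdot)$ reduces the lemma to $\rho=1$. Let $m$ be the largest of the numbers $p^-+j\sigma$, $j=0,1,\dots$, that does not exceed $\max\{p^-,\bar p-\sigma\}$. Then $m\le p$ on $B\times B$, so
\[
[v]_{W^{t,m}(B)}^m=\iint_{B\times B}|Dv|^m|x-y|^{(s-t)m}\dd\mu\le C\big(1+\varrho(v;B)\big).
\]
Also $Nm/(N-tm)>m+t/N>\bar p+2\sigma$, and $m$ belongs to a fixed finite set. Both assertions now follow from the Sobolev--Poincar\'e inequality and the compact imbedding for $W^{t,m}(B)$; see \cite{DPV}.
\end{proof}

We use Campanato's criterion in the following form. If $G$ is open and $\fint_{B_\rho(x)}|u-(u)_{B_\rho(x)}|\le A\rho^s$ for all $x\in G$ and $\rho\le r$, then $u$ has a representative with
\begin{equation}\label{camp}
|u(x)-u(y)|\le C(N,s)A|x-y|^s\qquad\text{for }x,y\in G,\ |x-y|\le r/2 .
\end{equation}

We also need the higher H\"older estimate for constant exponents. It is \cite[Theorem 1.4]{BLS} for $m\ge2$ and \cite[Theorem 1.1]{GL} for $m<2$, combined with the local boundedness estimate of \cite{DKP}.

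\begin{proposition}[\cite{BLS,DKP,GL}]\label{const}
Let $1<m<\infty$ and $0<\beta<\min\{1,sm/(m-1)\}$. There are $\rho_0,C>0$ such that every weak solution $v\in W^{s,m}_{\rm loc}(\R^N)$ of $(-\Delta)^s_mv=0$ in $\R^N$ satisfies
\[
[v]_{C^\beta(B_{\rho_0})}\le C\|v\|_{L^m(B_2)}+C\Big(\int_{|y|>1}\frac{|v(y)|^{m-1}}{|y|^{N+sm}}\dd y\Big)^{\frac1{m-1}},
\]
provided that the last integral is finite.
\end{proposition}

\begin{corollary}\label{liou}
Let $m\in[p^-,p^+]$, and let $v\in W^{s,m}_{\rm loc}(\R^N)$ be a weak solution of $(-\Delta)^s_mv=0$ in $\R^N$ with $(\fint_{B_\rho}|v|^m)^{1/m}\le C\rho^\gamma$ for $\rho\ge1$. Then $v$ is constant.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{const} with some $\beta>\gamma$ to $\rho^{-\gamma}v(\rho\,\cdot)$. The right-hand side is bounded for $\rho\ge1$, because $\gamma(m-1)<sm$. Hence $[v]_{C^\beta(B_{\rho_0\rho})}\le C\rho^{\gamma-\beta}\to0$ as $\rho\to\infty$.
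\end{proof}

\section{Partial regularity of solutions}

The following theorem is the main result of the paper. Its hypothesis holds for every continuous exponent.

\begin{theorem}\label{main}
Suppose that $\omega_p\le\omega$ for some modulus $\omega$. Let $u$ be a bounded local solution in $\Omega$ with singular set $\Sigma$. Then $|\Sigma|=0$. More precisely, the following hold with a constant $\kappa=\kappa(N,s,p^\pm)\in(0,1)$.
\begin{enumerate}
\item[(i)] For every $\Omega'\Subset\Omega$ there is $r_*=r_*(N,s,p^\pm,\omega,\Omega,\Omega',\Lambda)>0$ such that
\[
\big|\{x:\dist(x,\Sigma\cap\Omega')<r\}\big|\le C(N,s,p^\pm)\,e^{-\kappa/\omega(r^\kappa)}\,\varrho(u;\Omega),\qquad 0<r\le r_* .
\]
\item[(ii)] For every open set $G\Subset\Omega\setminus\Sigma$ there is $C$ such that
\[
|u(x)-u(y)|\le Cd^s\big(d^\kappa+e^{-\kappa/\omega(d^\kappa)}\big)
\]
for all $x,y\in G$ with $d=|x-y|$ sufficiently small.
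\item[(iii)] The quantity $\limsup_{r\to0}r^{-s}\osc_{B_r(x)}u$ equals $+\infty$ for every $x\in\Sigma$, and equals $0$ for every $x\in\Omega\setminus\Sigma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{dim}
Let $u$ be a bounded local solution, and let $\ell:=\liminf_{r\to0}\omega_p(r)\log(1/r)$. If $\ell<\kappa^2/N$, then $u\in C^s_{\rm loc}(\Omega)$. If $\kappa^2/N\le\ell<\infty$, then $\dim_H\Sigma\le N-\kappa^2/\ell$.
\end{corollary}

\begin{remark}
Under \eqref{LH}, part (ii) gives $u\in C^{s+\alpha}_{\rm loc}(\Omega\setminus\Sigma)$ for some $\alpha>0$.

In the space of continuous exponents with the uniform metric, the condition that $\omega_p(r)\log(1/r)<1/j$ for some $r<1/j$ defines an open set. This set is dense, since it contains all locally Lipschitz exponents. Hence $\ell=0$ on a dense $G_\delta$ set. For a generic continuous exponent, all bounded local solutions are therefore in $C^s_{\rm loc}(\Omega)$.
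\end{remark}

For the proof, fix $\bar p\in[p^-,p^+]$ and put $q=\bar p+\sigma$. For $0<r\le R$ define
\[
O(x,\rho)=\Big(\fint_{B_\rho(x)}|u-(u)_{B_\rho(x)}|^q\Big)^{1/q},\qquad
E_R(x,r)=r^{-s}\sup_{r\le\rho\le R}\Big(\frac r\rho\Big)^\gamma O(x,\rho).
\]
The next lemma shows that the excess $E_R$ decays as long as its logarithm is small compared with the reciprocal of the oscillation of $p$. No relation between this oscillation and the radius is needed.

\begin{lemma}\label{decay}
There is $\e=\e(N,s,p^\pm)\in(0,\sigma]$ with the following property. Let $B=B_R(x_0)$, and let $u\in L^\infty(B)$ satisfy $\varrho(u;B)<\infty$ and
\begin{equation}\label{regional}
\iint_{B\times B}J_p(Du)\,D\varphi\dd\mu=\int h\varphi\dd x
\end{equation}
for all $\varphi=\psi_1u+\psi_2$ with $\psi_1,\psi_2\in C_c^1(B_{R/2}(x_0))$. Suppose that $|p-\bar p|\le\delta$ on $B\times B$, and that $r,M>0$ satisfy
\begin{equation}\label{hyp}
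\delta(1+|\log M|)\le\e,\qquad r\le\e R,\qquad r^s\|h\|_{L^\infty(B_{R/2}(x_0))}\le\e M^{\bar p-1}.
\end{equation}
If $E_R(x_0,r)\le M$, then $E_R(x_0,r/2)\le2^{s-\gamma}M$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples with $\e=\e_n\to0$. We index their data by $n$, take $x_0=0$, and assume that $\bar p_n\to m\in[p^-,p^+]$. Constants below do not depend on $n$.

\medskip
\textbf{Step 1. Rescaling.}
Put $L_n=R_n/r_n\to\infty$. On $B_{L_n}$ define
\[
v_n(x)=\frac{u_n(r_nx)-(u_n)_{B_{r_n}}}{M_nr_n^s}.
\]
From now on $p_n(x,y)$ denotes the $n$-th exponent evaluated at $(r_nx,r_ny)$. Equation \eqref{regional} becomes
\begin{equation}\label{scaled}
\iint_{B_{L_n}\times B_{L_n}}a_nJ_{p_n}(Dv_n)\,D\varphi\dd\mu=\int\tilde h_n\varphi\dd x,
\end{equation}
where $a_n=M_n^{p_n-\bar p_n}$ and $\tilde h_n=r_n^sM_n^{1-\bar p_n}h_n(r_n\,\cdot)$. By \eqref{hyp}, each of $|p_n-\bar p_n|$, $|\log a_n|$ and $|\tilde h_n|$ is at most $\e_n$. In particular $p_n\le q_n:=\bar p_n+\sigma$.

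The bound on the excess says that the $L^{q_n}$ mean oscillation of $v_n$ on $B_\rho$ is at most $\rho^\gamma$ for $1\le\rho\le L_n$. Since $(v_n)_{B_1}=0$, comparing means on dyadic balls gives
\begin{equation}\label{growth}
\Big(\fint_{B_\rho}|v_n|^{q_n}\Big)^{1/q_n}\le C\rho^\gamma,\qquad1\le\rho\le L_n .
\end{equation}
Since the conclusion fails, this mean oscillation exceeds $\rho^\gamma$ for some $\rho\in[1/2,1]$. Hence
\begin{equation}\label{nontriv}
\|v_n\|_{L^{q_n}(B_1)}\ge c>0 .
\end{equation}

Let $2\le T\le L_n$, $|x|\le T/2$ and $T\le|y|<L_n$. Then $|x-y|\ge|y|/2\ge1$, and
\[
|Dv_n(x,y)|^{p_n-1}\le C\Big(1+|v_n(x)|^{q_n-1}+\big(|y|^{-s}|v_n(y)|\big)^{q_n-1}\Big).
\]
We integrate over dyadic annuli and use \eqref{growth} and the definition of $\nu$. This gives the tail estimate
\begin{equation}\label{tail}
\int_{B_{L_n}\setminus B_T}\frac{|Dv_n(x,y)|^{p_n-1}}{|x-y|^{N+s}}\dd y\le CT^{-\nu}\big(1+|v_n(x)|^{q_n-1}\big),\qquad|x|\le T/2 .
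\end{equation}

\medskip
\textbf{Step 2. Compactness.}
Fix $\rho\ge1$ and $\eta\in C_c^\infty(B_{2\rho})$ with $0\le\eta\le1$ and $\eta=1$ on $B_\rho$. Omitting the index $n$, we have the pointwise inequality (compare \cite[Section 3]{CK})
\begin{equation}\label{alg}
J_p(Dv)\,D(\eta^qv)\ge\tfrac12\max\{\eta(x),\eta(y)\}^q|Dv|^p-C\big(|v(x)|+|v(y)|\big)^p|D\eta|^p .
\end{equation}
Indeed, by symmetry we may suppose that $\eta(x)\ge\eta(y)$. Then $D(\eta^qv)=\eta(x)^qDv+v(y)D(\eta^q)$ and $|D(\eta^q)|\le q\eta(x)^{q-1}|D\eta|$. Young's inequality gives \eqref{alg}, because $p\le q$ implies $(q-1)p/(p-1)\ge q$.

For large $n$ we test \eqref{scaled} with $\eta^{q_n}v_n$. On $B_{4\rho}\times B_{4\rho}$ we use \eqref{alg}, whose last term is at most
\[
C(\rho)\big(1+|v_n(x)|^{q_n}+|v_n(y)|^{q_n}\big)|x-y|^{1-s}
\]
in absolute value. On the remaining region we use \eqref{tail} with $T=4\rho$. By \eqref{growth}, we obtain
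\begin{equation}\label{energy}
\iint_{B_\rho\times B_\rho}|Dv_n|^{p_n}\dd\mu\le C(\rho).
\end{equation}
Lemma~\ref{imb} with $\bar p=m$ now gives a subsequence with $v_n\to v$ in $L^{m+2\sigma}_{\rm loc}(\R^N)$ and a.e. By Fatou's lemma, $v\in W^{s,m}_{\rm loc}(\R^N)$, and $v$ satisfies \eqref{growth} and \eqref{tail} with $m$, $m+\sigma$, $\infty$ in place of $p_n$, $q_n$, $L_n$.

\medskip
\textbf{Step 3. The limit equation.}
Let $\varphi\in C_c^\infty(\R^N)$, and take $T\ge2$ with $\supp\varphi\subset B_{T/2}$. On $B_T\times B_T$ the measure $|D\varphi|\dd\mu$ is finite and is bounded by a multiple of $\mu$. By \eqref{energy}, the functions $a_nJ_{p_n}(Dv_n)$ are bounded in $L^{p^+/(p^+-1)}$ of this measure. They converge a.e.\ to $J_m(Dv)$. By Vitali's theorem, we may pass to the limit in the part of \eqref{scaled} over $B_T\times B_T$.

By \eqref{tail}, the remaining part is at most $C(\varphi)T^{-\nu}$, both for $v_n$ and for $v$. Letting $n\to\infty$ and then $T\to\infty$, we find that $(-\Delta)^s_mv=0$ in $\R^N$. By Corollary~\ref{liou}, $v$ is constant, and so $v=(v)_{B_1}=0$. Since $q_n\le m+2\sigma$ for large $n$, this contradicts \eqref{nontriv}.
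\end{proof}

Put $c_0=\e/2$ and $K=(N+2p^+)/s>2$. Iterating the lemma gives a regularity criterion whose threshold is very large when $p$ oscillates little.

\begin{proposition}\label{epsreg}
There is $R_0=R_0(N,s,p^\pm,\Omega,\Lambda)\in(0,\e)$ with the following property. Let $u$ be a bounded local solution, let $R\le R_0$ and $B=B_R(x_0)\subset\Omega$, and suppose that $|p-\bar p|\le\delta$ on $B\times B$, where $0<\delta\le c_0$. If
\[
E_R(x_0,r)\le e^{c_0/\delta}\qquad\text{for some }r\le R^K,
\]
then for all $0<\rho\le r$,
\begin{equation}\label{iter}
\rho^{-s}O(x_0,\rho)\le E_R(x_0,\rho)\le2\max\Big\{\Big(\frac\rho r\Big)^{\gamma-s}E_R(x_0,r),\ e^{-c_0/\delta},\ R\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
The function $u$ satisfies \eqref{regional} with
\[
h(x)=g(x)-2\int_{\R^N\setminus B}\frac{J_{p(x,y)}(u(x)-u(y))}{|x-y|^{N+sp(x,y)}}\dd y .
\]
For $x\in B_{R/2}(x_0)$ and $y\notin B$ we have $|x-y|\ge c(\Omega)R(1+|y|)$. So \eqref{Lambda} gives $|h|\le C_0R^{-N-p^+}$ on $B_{R/2}(x_0)$, with $C_0=C_0(N,s,p^\pm,\Omega,\Lambda)>1$. Take $R_0=\e/C_0$ and set
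\[
M_j=\max\big\{2^{-j(\gamma-s)}E_R(x_0,r),\ e^{-c_0/\delta},\ R\big\},\qquad j\ge0 .
\]
Then $|\log M_j|\le c_0/\delta$, so $\delta(1+|\log M_j|)\le\e$. Also $r\le R^2\le\e R$, and
\[
r^s\|h\|_{L^\infty(B_{R/2}(x_0))}\le C_0R^{p^+}\le\e R^{p^+-1}\le\e M_j^{\bar p-1}.
\]
Thus \eqref{hyp} holds for every pair $(2^{-j}r,M_j)$. Since $2^{s-\gamma}M_j\le M_{j+1}$, Lemma~\ref{decay} and induction give $E_R(x_0,2^{-j}r)\le M_j$ for all $j$. The function $\rho^{s-\gamma}E_R(x_0,\rho)$ is nonincreasing in $\rho$, and \eqref{iter} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We take $\kappa=\min\{c_0,\ 1/(2K),\ (\gamma-s)/2\}$.

\medskip
\textbf{Step 1. Singular points have large excess.}
Let $R\le R_0$ be so small that $2R<\dist(\Omega',\partial\Omega)$ and $\delta:=\omega(2R)\le c_0$. Put $r=R^K$. Let $x\in\Sigma\cap\Omega'$, and use $\bar p=p(x,x)$.

For $y\in B_r(x)$ and $r\le\rho\le R$ we have $B_\rho(y)\subset B_{2\rho}(x)$. Hence $O(y,\rho)\le2^{N+1}O(x,2\rho)$ and $E_R(y,r)\le2^{N+2}E_{2R}(x,r)$. If $E_{2R}(x,r)\le2^{-N-2}e^{c_0/\delta}$, then Proposition~\ref{epsreg} applies at every $y\in B_r(x)$, and \eqref{camp} shows that $u$ is $C^s$ near $x$. This is impossible, as $x\in\Sigma$. Therefore there is $\rho_x\in[r,2R]$ with
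\begin{equation}\label{large}
O(x,\rho_x)>2^{-N-2}e^{c_0/\delta}\,r^s(\rho_x/r)^\gamma\ge2^{-N-2}e^{c_0/\delta}\rho_x^s .
\end{equation}
Letting $R\to0$ proves the first assertion of (iii).

\medskip
\textbf{Step 2. The size of the singular set.}
Combine \eqref{large} with Lemma~\ref{imb}. When $R$, and hence $\delta$, is small enough, the term $1$ in that lemma can be absorbed, and
\[
\rho_x^N\le Ce^{-c_0/\delta}\varrho\big(u;B_{\rho_x}(x)\big).
\]
The balls $B_{\rho_x}(x)$, $x\in\Sigma\cap\Omega'$, lie in $\Omega$ and cover the $r$-neighborhood of $\Sigma\cap\Omega'$. By Vitali's covering lemma, their union is covered by the fivefold dilates of a disjoint subfamily. The measure of the union is thus at most $Ce^{-c_0/\omega(2R)}\varrho(u;\Omega)$. Since $2R=2r^{1/K}\le r^\kappa$, this proves (i). Letting $r\to0$ gives $|\Sigma|=0$.

\medskip
\textbf{Step 3. The modulus of continuity on the regular set.}
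There are $A,R_1>0$ such that $B_{R_1}(x)\subset\Omega$ and $[u]_{C^s(B_{R_1}(x))}\le A$ for all $x\in G$. Given a small $d>0$, put $R=d^{1/(2K)}$, $r=R^K=d^{1/2}$ and $\delta=\omega(R)$. For $x\in G$ and $\bar p=p(x,x)$ we have $E_R(x,r)\le2A\le e^{c_0/\delta}$. By Proposition~\ref{epsreg},
\[
\rho^{-s}O(x,\rho)\le2\max\big\{4Ad^{(\gamma-s)/2},\ e^{-c_0/\omega(R)},\ R\big\},\qquad0<\rho\le2d .
\]
Now \eqref{camp} gives (ii), and (ii) gives the second assertion of (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dim}]
If $\ell<\infty$, then $\omega(r)=\omega_p(r)+r$ is a modulus. Given $\ell'>\ell$, there are $r_j\to0$ with $\omega(r_j^\kappa)\log(1/r_j^\kappa)\le\ell'$. By Theorem~\ref{main}(i), the $r_j$-neighborhood of $\Sigma\cap\Omega'$ has measure at most $Cr_j^{\kappa^2/\ell'}$. So $\Sigma\cap\Omega'$ can be covered by at most $Cr_j^{\kappa^2/\ell'-N}$ balls of radius $2r_j$. Both assertions follow.
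\end{proof}

\section{Solutions with large singular sets}

In this section $\Omega$ is any bounded domain, and we assume that $0\in\Omega$. We call $(p,u)$ an \emph{admissible pair} if
\begin{itemize}
\item $p$ is continuous and symmetric, $p(x,x)\equiv2$ and $|p-2|\le(1-s)/2$;
\item $u\in W_0\cap C(\R^N)$ is a weak solution of \eqref{eq} for some $f=f(x)\in L^\infty(\Omega)$.
\end{itemize}
Such an exponent satisfies $sp^+<N$, and $u$ is a bounded local solution.

\begin{theorem}\label{sharp}
Let $N\ge2$ and $s\in(0,1)$. Let $\omega$ be a modulus with $L(r):=\omega(r)\log(1/r)\to\infty$ as $r\to0$.
\begin{enumerate}
\item[(i)] There is an admissible pair with $\omega_p\le\omega$ and $\dim_H\Sigma=N$.
\item[(ii)] There is an admissible pair with $\omega_p\le\omega$ such that $u$ is not H\"older continuous of any order at $0$.
\item[(iii)] If $L$ is nonincreasing near $0$, there is an admissible pair with $\omega_p\le\omega$ and $\Sigma=\emptyset$ such that
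\[
\osc_{B_r}u\ge c\,r^se^{-A/\omega(r)}\qquad\text{for all small }r,
\]
where $c>0$ and $A=A(N,s)$.
\item[(iv)] For every $d<N$ there is an admissible pair that satisfies \eqref{LH} and has $\dim_H\Sigma>d$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\omega$ as in (iii) and small $r$, we have $\omega(r^\kappa)\le\omega(r)/\kappa$ and $r^\kappa\le e^{-\kappa^2/\omega(r)}$. Theorem~\ref{main}(ii) then gives the modulus $Cr^se^{-\kappa^2/\omega(r)}$, which agrees with (iii) up to the constants. The solution in (iii) is not $C^{s+\alpha}$ at $0$ for any $\alpha>0$.
\end{remark}

All four examples come from one construction. Its parameters are sequences of positive radii $r_k$, amplitudes $b_k$ and mesh sizes $d_k$, $k\ge0$. Put
\[
\theta_k=\frac{r_{k+1}}{r_k},\qquad\tau_k=\log\frac1{\theta_k},\qquad\lambda_k=\frac{b_{k+1}}{b_k},\qquad M_k=\frac{b_k}{r_k^s}.
\]
Let $Z_0=\{0\}$. The \emph{children} of $z\in Z_k$ are the points of $z+r_k(d_k\mathbb Z^N\cap B_1)$, and $Z_{k+1}$ is the set of all these children. For $d_k\le1$, the number $n_k$ of children of $z$ satisfies $(\sqrt Nd_k)^{-N}\le n_k\le(3/d_k)^N$. Finally, let
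\[
\cK=\bigcap_k\bigcup_{z\in Z_k}\overline{B_{2r_k}(z)} .
\]
Note that $0\in\cK$.

\begin{proposition}\label{constr}
There are constants $\Gamma,H,C_*$, depending only on $N$ and $s$, with $H\ge40$ and $H^N\ge8\Gamma$, for which the following holds. Suppose that $r_0<1$, $B_{10r_0}\subset\Omega$ and, for all $k$,
\begin{gather}
H\theta_k\le\lambda_k\le\frac1H,\qquad H\theta_k\le d_k\le1,\qquad
\Gamma d_k^{1-N}\Big(1+\frac{\lambda_k}{d_k}\Big)\lambda_k\theta_k^{N-2s}\le1,\label{c1}\\
\e_k:=\frac{C_*\tau_k}{|\log M_k|}\le\frac{1-s}2.\label{c2}
\end{gather}
Suppose also that $\e_k\to0$, that $\tau_k=O(k)$, and that all the numbers $\log M_k$ have the same sign. Then there is an admissible pair with
\begin{equation}\label{out}
\omega_p(r)\le\sup\{\e_k:r_{k+1}\le r\},\qquad
\osc_{B_{6r_k}(x)}u\ge4b_k\quad\text{for }x\in\cK,\ k\ge0 .
\end{equation}
If all $M_k<1$, then $u\in C^s(\R^N)$.
\end{proposition}

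\begin{proof}
We first write down a sum of bumps $U$. We then cancel its fractional Laplacian by a flux that runs from higher to lower values of $U$, and we encode this flux in the exponent. Let $\cL$ be the operator $(-\Delta)^s_{p(\cdot)}$ with $p\equiv2$. It is a positive multiple of the fractional Laplacian.

\medskip
\textbf{Step 1. The function.}
Start from $(-\Delta)^{1-s}\phi$, where $0\ne\phi\in C_c^\infty(\R^N)$, and pick a point at which its gradient is not zero. By translating, rotating, dilating and multiplying by a constant, we obtain a smooth function $w$ with
\begin{gather*}
|\nabla^jw(x)|\le C(1+|x|)^{-N-2+2s-j}\quad(j=0,1,2),\qquad|\nabla w-e_1|\le\tfrac1{20}\ \text{ on }B_5,\\
\cL w\in C_c^\infty(B_{R_*})\ \text{ for some }R_*\ge4,\qquad\int\cL w\dd x=0 .
\end{gather*}
We shall take $H\ge10R_*$. Define
\[
W_k(x)=b_k\sum_{z\in Z_k}w\Big(\frac{x-z}{r_k}\Big),\qquad U_k=\sum_{j\le k}W_j,\qquad U=\sum_{j\ge0}W_j .
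\]
In this proof, $W_0$ denotes the first of these functions, and the solution space is written in full.

By \eqref{c1} and induction, distinct points of $Z_k$ are at least $Hr_k$ apart. Hence $|W_k|\le C_1b_k$ and $|\nabla W_k|\le C_1b_k/r_k$, with $C_1$ independent of $H$. At each step $b_k$ decreases, and $b_k/r_k$ increases, by a factor of at least $H$. Therefore $U$ is continuous, and
\[
|U-U_k|\le2C_1b_{k+1},\qquad|\nabla U_k|\le2C_1b_k/r_k .
\]
Let $z\in Z_k$. On $B_{5r_k}(z)$, the earlier generations and the other bumps of generation $k$ contribute at most $CH^{-1}b_k/r_k$ to $\nabla U_k$. So, if $H$ is large,
\begin{equation}\label{ramp}
\Big|\frac{r_k}{b_k}\nabla U_k-e_1\Big|\le\frac1{10}\ \text{ on }B_{5r_k}(z),\qquad|U-U_k|\le\frac{b_k}{10}.
\end{equation}

Let $Q_z^\pm$ be the closed balls of radius $r_k/2$ centered at $z\pm3r_ke_1$. For a child $z'$ of $z$, let $Q_{z'}$ be the closed ball of radius $R_*r_{k+1}$ centered at $z'$. It lies in $B_{1.1r_k}(z)$. (A point used as a subscript is always understood together with its generation.) From \eqref{ramp} we get
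\begin{equation}\label{levels}
2b_k\le\pm\big(U-U_k(z)\big)\le4b_k\ \text{ on }Q_z^\pm,\qquad|U-U_k(z)|\le\tfrac32b_k\ \text{ on }Q_{z'} .
\end{equation}
Since $\theta_k\le\lambda_k$, we also have
\begin{equation}\label{child}
|U-U_k(z')|\le C_2b_{k+1}\ \text{ on }Q_{z'},\qquad C_2:=2C_1(1+R_*).
\end{equation}
We set $\Gamma=2\cdot3^N(C_2+1)$, and then fix $H$ so large that \eqref{ramp} holds and $H^N\ge8\Gamma$.

Put $\mathcal E_k=\#Z_k\,b_k^2r_k^{N-2s}$. By \eqref{c1},
\begin{equation}\label{geom}
\mathcal E_{k+1}\le\frac{3^N}\Gamma\,\mathcal E_k\le\frac{\mathcal E_k}2,\qquad n_k\le\frac{\theta_k^{-N}}2,\qquad\#Z_k\,r_k^N\le2^{-k}r_0^N .
\end{equation}
The inequality $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$ gives $\|W_k\|_2^2+r_k^2\|\nabla W_k\|_2^2\le C\#Z_k\,b_k^2r_k^N$. By interpolation, $\|W_k\|_{H^s}^2\le C\mathcal E_k$. Hence $U_k\to U$ in $H^s(\R^N)$. Summing the bounds $|W_j(x)-W_j(y)|\le2C_1M_jr_j^s\min\{1,|x-y|/r_j\}$, we also obtain
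\begin{equation}\label{Cs}
\|D(U-U_k)\|_\infty\le C\sup_{j>k}M_j .
\end{equation}

\medskip
\textbf{Step 2. Connecting the children in series.}
Fix a probability density $\zeta\in C_c^\infty(B_{1/2})$. Put
\[
\zeta^\pm=\zeta(\cdot\mp3e_1),\qquad\beta=\int(\cL w)_+\dd x=\int(\cL w)_-\dd x>0,\qquad
\psi^\pm=\frac12\Big(\frac{(\cL w)_\pm}\beta+\zeta^\pm\Big).
\]
For $z\in Z_k$ let $\zeta_z^\pm=r_k^{-N}\zeta^\pm((\cdot-z)/r_k)$, and define $\psi_z^\pm$ in the same way. These are continuous probability densities, with $\supp\zeta_z^\pm\subset Q_z^\pm$ and $\supp\psi_{z'}^\pm\subset Q_{z'}$. Set
\[
I_k=\beta b_kr_k^{N-2s},\qquad S_k=I_k\sum_{z\in Z_k}(\zeta_z^+-\zeta_z^-).
\]
By scaling,
\begin{equation}\label{source}
\cL W_k+S_k=2I_k\sum_{z\in Z_k}(\psi_z^+-\psi_z^-).
\end{equation}

Fix $z\in Z_k$. Its children lie on at most $(3/d_k)^{N-1}$ lines parallel to $e_1$. By \eqref{ramp}, along each line $U_k$ increases by at least $0.9\,d_kb_k$ from one child to the next. So the number of children $z'$ for which $U_k(z')$ lies in a given closed interval of length $(2C_2+1)b_{k+1}$ is at most
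\[
m_k:=\Big\lfloor\frac\Gamma2\,d_k^{1-N}\Big(1+\frac{\lambda_k}{d_k}\Big)\Big\rfloor .
\]
The last condition in \eqref{c1} gives $2m_kI_{k+1}\le I_k$.

List the children in nonincreasing order of $U_k$, and split the list according to the residue of the position modulo $m_k$. This produces $m_z\le m_k$ nonempty chains. In a chain $(z_1,\dots,z_l)$ we have $U_k(z_i)-U_k(z_{i+1})>(2C_2+1)b_{k+1}$. By \eqref{child},
\begin{equation}\label{drop}
U(x)-U(y)\ge b_{k+1}\qquad\text{for }x\in Q_{z_i},\ y\in Q_{z_{i+1}} .
\end{equation}
Writing $(\alpha\otimes\alpha')(x,y)=\alpha(x)\alpha'(y)$, define the nonnegative continuous function
\begin{align*}
T_z={}&2I_{k+1}\sum_{\text{chains}}\Big(\zeta_z^+\otimes\psi_{z_1}^++\sum_{i=1}^{l-1}\psi_{z_i}^-\otimes\psi_{z_{i+1}}^++\psi_{z_l}^-\otimes\zeta_z^-\Big)\\
&+(I_k-2m_zI_{k+1})\,\zeta_z^+\otimes\zeta_z^- ,
\end{align*}
and put $T_k=\sum_{z\in Z_k}T_z$. The terms of this last sum have disjoint supports.

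Let $\Div T(x)=\int(T(x,y)-T(y,x))\dd y$. For probability densities we have $\Div(\alpha\otimes\alpha')=\alpha-\alpha'$. Therefore
\begin{equation}\label{divT}
\Div T_z=I_k(\zeta_z^+-\zeta_z^-)-2I_{k+1}\sum_{z'\text{ child of }z}(\psi_{z'}^+-\psi_{z'}^-).
\end{equation}
By \eqref{source}, $\Div T_k=S_k-\cL W_{k+1}-S_{k+1}$. Summing over $k$ gives
\begin{equation}\label{tele}
\cL U_n+\sum_{k<n}\Div T_k=\cL U_0+S_0-S_n .
\end{equation}
From \eqref{divT}, \eqref{levels} and \eqref{child} we also get
\begin{equation}\label{diss}
\iint T_k(x,y)\big(U(x)-U(y)\big)\dd x\dd y=\int U\Div T_k\dd x\le C(\mathcal E_k+\mathcal E_{k+1}).
\end{equation}

\medskip
\textbf{Step 3. The exponent.}
By \eqref{levels}, \eqref{drop} and the positions of the balls, on the support of $T_k$ we have
\begin{equation}\label{supp}
8r_{k+1}\le|x-y|\le7r_k,\qquad b_{k+1}\le U(x)-U(y)\le8b_k .
\end{equation}
Hence the sets $P_k=\{(x,y):T_k(x,y)+T_k(y,x)>0\}$ are pairwise disjoint. On $\overline{P_k}$ we have $\theta_kM_k\le|DU|\le\theta_k^{-2}M_k$, and so
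\begin{equation}\label{logs}
\big|\log|DU|-\log M_k\big|\le2\tau_k .
\end{equation}
On $P_k$ define
\[
a(x,y)=1+\frac{\big(T_k(x,y)+T_k(y,x)\big)|x-y|^{N+2s}}{2|U(x)-U(y)|},\qquad p(x,y)=2+\frac{\log a(x,y)}{\log|DU(x,y)|}.
\]
Outside $P=\bigcup_kP_k$ put $a=1$ and $p=2$.

Each $T_z$ is a sum of at most $2n_k+1$ terms, each bounded by $CI_kr_{k+1}^{-2N}$. With \eqref{geom} and \eqref{supp}, this gives $1\le a\le C\theta_k^{-3N-1}$ on $P_k$. Thus $0\le\log a\le C_3\tau_k$ there, for some $C_3=C_3(N,s)\ge1$.

We take $C_*=2C_3$. Then \eqref{c2} implies $|\log M_k|\ge4\tau_k$. By \eqref{logs}, on $\overline{P_k}$ the number $\log|DU|$ has the sign of $\log M_k$ and at least half its size. So $p$ is well defined, and $|p-2|\le\e_k$ on $P_k$. Each function $(p-2)\mathbf 1_{P_k}$ is continuous on $\R^{2N}$, and $\e_k\to0$. Hence $p$ is continuous, and it is clearly symmetric.

Moreover, $p\ge2$ everywhere if all $M_k>1$, and $p\le2$ everywhere if all $M_k<1$. If $B$ is a ball of radius at most $r$, then $B\times B$ can meet $P_k$ only when $r_{k+1}\le r$. This proves the first estimate in \eqref{out}.

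By construction $J_p(DU)=a\,DU$. Because $U(x)>U(y)$ on the support of $T_k$, for every $\varphi\in L^1_{\rm loc}$ we have
\begin{equation}\label{flux}
\iint_{P_k}(a-1)DU\,D\varphi\dd\mu=\int\varphi\Div T_k\dd x .
\end{equation}

\medskip
\textbf{Step 4. The equation.}
All the sets $Z_k$ lie in $B_{2r_0}$, and $P\subset B_{6r_0}\times B_{6r_0}$. Take $\chi\in C_c^\infty(B_{10r_0})$ with $\chi=1$ on $B_{9r_0}$, and set
\[
u=\chi U,\qquad V=(1-\chi)U,\qquad f=\cL U_0+S_0-\cL V .
\]
Outside $B_{8r_0}$, the decay of $w$ and \eqref{geom} give $|\nabla^jW_k|\le Cb_kr_0^{-j}$ for $j\le2$. So $V\in H^s(\R^N)$ has bounded derivatives up to order two, and $f$ is bounded.

We have $Du=DU$ on $P$, and hence $J_p(Du)=Du+(a-1)DU$ everywhere. By \eqref{flux}, \eqref{diss} and \eqref{geom},
\[
\varrho(u;\R^N)\le\|Du\|_{L^2(\mu)}^2+C\sum_k\mathcal E_k<\infty .
\]
Thus $u\in W_0^{s,p(\cdot,\cdot)}(\Omega)$.

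Let $\varphi\in W_0^{s,p(\cdot,\cdot)}(\Omega)$. By \eqref{supp} and \eqref{geom}, $\mu(P)\le C\sum_k\#Z_k\,r_k^N\tau_k<\infty$. We can therefore write $D\varphi=X+Y$ with $X\in L^2(\mu)$ and $Y\in L^1(\mu)$. If all $M_k>1$, then $p\ge2$ and we take $Y=0$. If all $M_k<1$, we take $Y=\mathbf 1_PD\varphi$; in this case $M_k\to0$, because $\e_k\to0$.

The function $U_n-V$ belongs to $H^s(\R^N)$ and has bounded derivatives up to order two. Multiplying \eqref{tele} by $\varphi$ and using \eqref{flux}, we get
\[
\iint D(U_n-V)\,D\varphi\dd\mu+\sum_{k<n}\iint_{P_k}(a-1)DU\,D\varphi\dd\mu=\int_\Omega(f-S_n)\varphi\dd x .
\]
Let $n\to\infty$. The first term tends to $\iint Du\,D\varphi\dd\mu$, by the convergence in $H^s$ and, when $Y\ne0$, by \eqref{Cs}. The sum converges to the integral over $P$, since $|(a-1)DU\,D\varphi|\le|Du|^{p-1}|D\varphi|\in L^1(\mu)$.

It remains to treat $S_n$. Put $F_n=\bigcup_{z\in Z_n}Q_z^+\times Q_z^-$, so that $\mu(F_n)\le C\#Z_n\,r_n^N$. Then
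\begin{align*}
\Big|\int S_n\varphi\dd x\Big|&=I_n\Big|\sum_{z\in Z_n}\iint\zeta_z^+(x)\zeta_z^-(y)\big(\varphi(x)-\varphi(y)\big)\dd x\dd y\Big|\\
&\le CM_n\iint_{F_n}|D\varphi|\dd\mu\le C\mathcal E_n^{1/2}\|X\|_{L^2(\mu)}+CM_n\|Y\|_{L^1(\mu)}\to0 .
\end{align*}
Hence $u$ is a weak solution of \eqref{eq}.

If $x\in\cK$, then $B_{6r_k}(x)$ contains $Q_z^+\cup Q_z^-$ for some $z\in Z_k$. So \eqref{levels} gives the second estimate in \eqref{out}. The last assertion of the proposition follows from \eqref{Cs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Since $H^N\ge8\Gamma$ and $N>2s$, there is $\tau_*=\tau_*(N,s)$ such that \eqref{c1} holds whenever $\tau_k\ge\tau_*$ and one of the following choices is made:
\begin{enumerate}
\item[(A)] $d_k=H\theta_k$ and $M_{k+1}/M_k=\lambda_k\theta_k^{-s}\in[1/2,2]$;
\item[(B)] $d_k=1$ and $\lambda_k=1/H$.
\end{enumerate}
We take $\tau_*$ so large that $M_{k+1}\ge2M_k$ in case (B). By \eqref{out}, the bound $\omega_p\le\omega$ follows if $\e_k\le\omega(r_{k+1})$ for all $k$. Also $\cK\subset\Sigma$ if $M_k\to\infty$.

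In case (A), consider the probability measure on $\cK$ that gives equal mass to the balls $\overline{B_{2r_k}(z)}$, $z\in Z_k$. A set of diameter $r\in[r_{k+1},r_k)$ meets at most one of these balls. Its mass is thus at most
\[
\frac1{\#Z_k}\le(\sqrt NH)^{Nk}\theta_k^{-N}\Big(\frac r{r_0}\Big)^N .
\]
The mass distribution principle gives
\begin{equation}\label{dimK}
\dim_H\cK\ge N-N\limsup_{k\to\infty}\frac{k\log(\sqrt NH)+\tau_k}{\tau_0+\dots+\tau_{k-1}} .
\end{equation}

(i) Fix a small $r_0$, and put $L_k=\inf\{L(r):r\le2^{-k-1}\}\to\infty$. Choose a nondecreasing sequence $\tau_k\ge\tau_*$ with $\tau_k\to\infty$ and $\tau_k^2=o(\min\{k,L_k\})$. Use (A) with $M_k=2^kM_0$, where $M_0>1$. Then
\[
\e_k\le\frac{C_*\tau_k}{\log M_0+k\log2},\qquad\omega(r_{k+1})\ge\frac{L_k}{\log(1/r_0)+(k+1)\tau_k}.
\]
So $\e_k\le\min\{\omega(r_{k+1}),(1-s)/2\}$ for all $k$ beyond an index that does not depend on $M_0$. Taking $M_0$ large makes this true for all $k$. Proposition~\ref{constr} and \eqref{dimK} give $\dim_H\Sigma=N$.

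(ii) Use (B) with the same $r_k$ and $M_0$. The bound on $\e_k$ remains valid. Now $b_k=H^{-k}b_0$, while $k^{-1}\log(1/r_k)\to\infty$. Hence $r_k^{-\alpha}\osc_{B_{6r_k}}u\to\infty$ for every $\alpha>0$.

(iii) Take $\tau_k=\tau_*$, $d_k=H\theta_k$, $A=C_*\tau_*$ and $M_k=e^{-A/\omega(r_{k+1})}$. Then $\e_k=\omega(r_{k+1})$. The monotonicity of $L$ gives
\begin{equation}\label{slow}
0\le\frac1{\omega(r')}-\frac1{\omega(r)}\le\frac{\log(r/r')}{L(r)}\qquad\text{for small }r'\le r .
\end{equation}
So (A) and \eqref{c2} hold if $r_0$ is small enough. We obtain an admissible pair with $u\in C^s(\R^N)$. For $6r_k\le r<6r_{k-1}$ with $k$ large, \eqref{out} and \eqref{slow} yield
\[
\osc_{B_r}u\ge4M_kr_k^s\ge c\,r^se^{-A/\omega(r)} .
\]

(iv) Use (A) with a constant $\tau_k=\tau\ge\tau_*$ and $M_k=2^kM_0$, where $M_0$ is large. Then $\e_k\le C/\log(1/r_{k+1})$, so \eqref{LH} holds. By \eqref{dimK}, $\dim_H\Sigma\ge N-N\tau^{-1}\log(\sqrt NH)$, which exceeds $d$ when $\tau$ is large.
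\end{proof}

\section{Application to the Dirichlet problem}

We now work in the setting of \cite{HK}, but without its logarithmic condition. Thus $\Omega$ is a bounded Lipschitz domain, $p$ is continuous and $sp^+<N$. Write $p(x)=p(x,x)$ and $p_s^*(x)=Np(x)/(N-sp(x))$. By \cite[Section 3]{HK}, the space $W_0=W_0^{s,p(\cdot,\cdot)}(\Omega)$ is compactly imbedded in $L^{q(\cdot)}(\Omega)$ whenever $q\in C(\overline\Omega)$ and $1<q<p_s^*$ on $\overline\Omega$. We consider two conditions on a Carath\'eodory function $f$.
\begin{enumerate}
\item[(F1)] $|f(x,\xi)|\le C(1+|\xi|^{q(x)-1})$, where $q\in C(\overline\Omega)$ and $1<q<p_s^*$ on $\overline\Omega$.
\item[(F2)] For some $\xi_0>0$, $f$ is bounded and odd in $\xi$ on $\Omega\times[-\xi_0,\xi_0]$, and $f(x,\xi)/J_{p^-}(\xi)\to+\infty$ as $\xi\to0$, uniformly in $x$.
\end{enumerate}

\begin{theorem}\label{dirichlet}
Assume \textup{(F1)}. Then every weak solution of \eqref{eq} is bounded and is locally $C^s$ on an open subset of $\Omega$ of full measure. All conclusions of Theorem~\ref{main} and Corollary~\ref{dim} hold for it.
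\end{theorem}

For the small solutions of \cite[Theorem 5.1]{HK}, the singular set eventually leaves every compact subset of $\Omega$.

\begin{theorem}\label{small}
Assume \textup{(F2)}. Then the problem
\begin{equation}\label{eq2}
\begin{cases}
(-\Delta)^s_{p(\cdot)}u+|u|^{p(x)-2}u=f(x,u) & \text{in }\Omega,\\
u=0 & \text{in }\R^N\setminus\Omega
\end{cases}
\end{equation}
has nontrivial weak solutions $u_n$ with $\|u_n\|_{L^\infty(\Omega)}\to0$. For every open set $\Omega'\Subset\Omega$, we have $u_n\in C^s(\Omega')$ for large $n$, and $\|u_n\|_{C^s(\Omega')}\to0$.
\end{theorem}

Both theorems need an $L^\infty$ bound. It comes from the De Giorgi iteration of \cite{HK}, run with a lower order of differentiability as in \cite{CK,Ok}. Enlarging $q$, we may assume in (F1) that $q(x)>p(x)$ on $\overline\Omega$.

\begin{lemma}\label{bound}
Assume \textup{(F1)}. Every weak solution of \eqref{eq} is bounded. If weak solutions $u_n$ tend to $0$ in $L^{q(\cdot)}(\Omega)$, then $\|u_n\|_{L^\infty(\Omega)}\to0$.
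\end{lemma}

\begin{proof}
Choose $s'\in(0,s)$ and cover $\overline\Omega$ by finitely many balls $B_i$ of diameter at most $1$ such that
\[
p_i:=\inf_{B_i\times B_i}p<q_i^-\le q_i^+<\frac{Np_i}{N-s'p_i}.
\]
Here $q_i^-$ and $q_i^+$ are the infimum and supremum of $q$ on $B_i\cap\Omega$. For $k>0$ put
\[
w_j=\big(u-k(2-2^{-j})\big)_+,\qquad Y_j=\int_\Omega w_j^{q(x)}\dd x,\qquad A_j=\{w_{j+1}>0\}.
\]
The constants below depend on $k$ only through $\min\{k,1\}$. On $A_j$ we have $k\le u\le2^{j+2}w_j$. Testing the equation with $w_{j+1}$ therefore gives
\[
\varrho(w_{j+1};\R^N)\le C\int_{A_j}\big(1+u^{q(x)}\big)\dd x\le C2^{jq^+}Y_j ,
\]
where $q^+=\max q$. On $B_i\times B_i$ we have
\[
|Dw_{j+1}|^{p_i}\le|Dw_{j+1}|^p+\mathbf 1_{A_j}(x)+\mathbf 1_{A_j}(y).
\]
Integrating this against $|x-y|^{(s-s')p_i}\dd\mu$, and using $w_{j+1}^{p_i}\le1+u^{q(x)}$ on $A_j\cap B_i$, we obtain
\[
\|w_{j+1}\|_{W^{s',p_i}(B_i)}^{p_i}\le C2^{jq^+}Y_j .
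\]
The imbeddings of $W^{s',p_i}(B_i)$ into $L^{q_i^\pm}(B_i)$ now give $Y_{j+1}\le Cb^jY_j^{1+\alpha}$ whenever $Y_j\le1$, for some $b>1$ and $\alpha=\min_iq_i^-/p_i-1>0$.

Hence $Y_j\to0$, that is $u\le2k$, provided that $Y_0$ is below a positive threshold depending on $\min\{k,1\}$. For a fixed $u$ this holds when $k$ is large. For a fixed $k$ it holds for $u=u_n$ when $n$ is large. The same argument applies to $-u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dirichlet}]
By Lemma~\ref{bound}, $u$ and $g=f(\cdot,u)$ are bounded. The functions $\psi_1u+\psi_2$ with $\psi_1,\psi_2\in C_c^1(\Omega)$ then belong to $W_0$, so $u$ is a bounded local solution. Finally, $\omega_p(0+)=0$ because $p$ is uniformly continuous on $\overline\Omega\times\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
We use the following case of Kajikiya's theorem \cite{Ka}. Let $\mathcal I$ be an even $C^1$ functional on an infinite-dimensional Banach space. Suppose that $\mathcal I$ is bounded below, satisfies the Palais--Smale condition, and has $\mathcal I(0)=0$. Suppose also that, for every $n$, it is negative on some sphere centered at $0$ in an $n$-dimensional subspace. Then $\mathcal I$ has nonzero critical points that converge to $0$.

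Let $\tilde f(x,\xi)=\chi(\xi)f(x,\xi)$, where $\chi\in C_c^\infty(-\xi_0,\xi_0)$ is even and equals $1$ near $0$. Its primitive $\tilde F(x,\xi)=\int_0^\xi\tilde f(x,\xi')\dd\xi'$ is bounded and even. On $W_0$ define
\[
\mathcal I(u)=\iint\frac{|Du|^{p(x,y)}}{p(x,y)}\dd\mu+\int_\Omega\frac{|u|^{p(x)}}{p(x)}\dd x-\int_\Omega\tilde F(x,u)\dd x .
\]
This functional is even, of class $C^1$, coercive and bounded below. The derivative of the first two terms is of type $(S_+)$ by \cite[Lemma 5.2]{HK}, and the derivative of the last term is compact. So the Palais--Smale condition holds.

Let $v$ range over the unit sphere of a finite-dimensional subspace of $C_c^\infty(\Omega)$. For $0<\lambda\le1$, the first two terms of $\mathcal I(\lambda v)$ are at most $C\lambda^{p^-}$. By (F2), $\lambda^{-p^-}\int_\Omega\tilde F(x,\lambda v)\dd x\to\infty$ as $\lambda\to0$, uniformly in $v$. Hence $\mathcal I(\lambda v)<0$ for small $\lambda$.

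We obtain nonzero critical points $u_n\to0$ in $W_0$. They solve \eqref{eq} with the nonlinearity $\tilde f(x,\xi)-|\xi|^{p(x)-2}\xi$, which satisfies (F1). By Lemma~\ref{bound}, $\|u_n\|_\infty\to0$. After discarding finitely many terms, the $u_n$ solve \eqref{eq2}, and they satisfy \eqref{Lambda} with a common $\Lambda$.

Put $\omega(r)=\omega_p(r)+r$. Fix $R\le R_0$ with $R<\dist(\Omega',\partial\Omega)$ and $\omega(R)\le c_0$, and let $r=R^K$. For large $n$, the excess of $u_n$ satisfies
\[
E_R(x,r)\le2r^{-s}\|u_n\|_\infty\le R\qquad\text{for all }x\in\Omega' .
\]
We use Proposition~\ref{epsreg} and \eqref{camp} for $|x-y|\le r/2$, and the uniform convergence for $|x-y|>r/2$. This gives
\[
\limsup_{n\to\infty}\,[u_n]_{C^s(\Omega')}\le C\max\big\{e^{-c_0/\omega(R)},\ R\big\}.
\]
Letting $R\to0$ completes the proof.
\end{proof}

\end{document}
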